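\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{corollary}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Symm}{Symm}
\DeclareMathOperator{\Gal}{Gal}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Res}{\mathrm{R}}
\newcommand{\BB}{\mathrm{B}}
\newcommand{\KK}{\mathrm{K}}
\newcommand{\Bu}{\mathrm{A}}
\newcommand{\Sw}{\mathrm{G}_0}
\newcommand{\Pe}{\mathrm{P}}
\newcommand{\KSt}{\mathrm{K}_0(\mathrm{Stack}_k)}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
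\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\gas}{\mathfrak{g}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}

\title{Torsor relations in the Grothendieck ring of stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the failure of multiplicativity for torsors in the Grothendieck
ring of stacks in characteristic zero. The ideal generated by the
multiplicativity relations for connected linear group schemes is equal to the
ideal generated by differences of finite covers with the same permutation
character. It is also the ideal which identifies finite quotient stacks with
their coarse spaces, and it is generated by the relations for Weil restrictions
of $\PGL_n$. The quotient is a special $\lambda$-ring in which
$\{\BB G\}=\{G\}^{-1}$ for every connected linear group $G$. The ideal is a sum
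of ideals which annihilate each other, one for each prime number.
\end{abstract}

\maketitle

\section*{Introduction}

Let $k$ be a field of characteristic zero. The Grothendieck ring of stacks
$\KSt$ is obtained from the Grothendieck ring of varieties over $k$ by inverting
the class $\LL$ of the affine line and the elements $\LL^n-1$ for $n\ge1$. An
algebraic stack $\cX$ of finite type with affine stabilisers has a class
$\{\cX\}$ in this ring. The class is meant to play the part of the number of
points over a finite field.

Three basic rules of point counting fail for these classes. The first is the
\emph{multiplicativity relation} $\{P\}=\{G\}\{S\}$ for a torsor $P\to S$ under
a connected linear group $G$. Ekedahl showed that over $\mathbb{C}$ it fails for
some $G$-torsor unless $G$ is special \cite[Theorem~2.2]{Ek3}. For the universal
torsor the relation reads $\{\BB G\}=\{G\}^{-1}$. Bergh proved this formula for
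$\PGL_2$ and $\PGL_3$, given enough roots of unity \cite{Bergh}. It also holds
for the split groups $\mathrm{SO}_n$, $G_2$, $\mathrm{Spin}_7$ and
$\mathrm{Spin}_8$ \cite{DY,TV,PT}, and it fails for some non-split tori
\cite{Scavia}. In applications the multiplicativity relations are imposed by
passing to a quotient ring, as is done by Behrend and Dhillon
\cite[Definition~2.4]{BD} and by Ekedahl \cite[Section~1]{Ek1}.

The second rule says that the quotient of an $n$-dimensional representation by a
finite group should have class $\LL^n$. This is also false \cite{Ek2,EV}, and
relations of this kind are imposed in the motivic McKay correspondence
\cite{DL2,Yasuda}.

The third rule is Artin's formalism: the class of a finite cover should depend
only on its permutation character. It holds for Chow motives with rational
coefficients, where it underlies arithmetic motivic integration \cite{DL1}. To
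state it, let $\Gamma$ be a finite group and $S\to\BB\Gamma$ a morphism from a
variety. A finite $\Gamma$-set $E$ defines a finite \'etale cover $S_E\to S$. We
call
\[
\{S_E\}-\{S_{E'}\},\qquad
\text{where }\QQ[E]\cong\QQ[E']\text{ as $\Gamma$-modules},
\]
a \emph{Gassmann relation}. These elements generate the \emph{Gassmann ideal}
$\gas\subset\KSt$.

Our main result is that the three rules are equivalent. We do not tensor with
$\QQ$ or pass to a completion.

\begin{maintheorem}\label{mainA}
Let $k$ be a field of characteristic zero. Each of the following families
generates the Gassmann ideal of $\KSt$.
\begin{enumerate}
\item[(a)] The elements $\{P\}-\{G\}$, where $G$ is a smooth affine group scheme
with connected fibres over a variety $S$, and $P\to S$ is a $G$-torsor.
\item[(b)] The elements in \textup{(a)} for which $G$ is a torus.
\item[(c)] The elements in \textup{(a)} for which $G$ is the Weil restriction of
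some $\PGL_n$ along a finite \'etale cover of $S$.
\item[(d)] The elements $\{[X/\Gamma]\}-\{X/\Gamma\}$, where $\Gamma$ is a
finite group acting on a quasi-projective variety $X$.
\item[(e)] The elements $\{V/\Gamma\}-\LL^n\{X/\Gamma\}$, where $X$ and $\Gamma$
are as in \textup{(d)} and $V\to X$ is an equivariant vector bundle of rank $n$.
\end{enumerate}
\end{maintheorem}

\noindent
Thus every failure of multiplicativity, for every connected linear group, is
accounted for by finite covers. Conversely, a motivic measure on $\KSt$ which is
multiplicative for torsors under tori cannot distinguish between covers with the
same permutation character.

The common quotient has a further property. Symmetric powers do not make the
Grothendieck ring of varieties a special $\lambda$-ring \cite{LL}. This defect
disappears when any one of the families above is imposed.

\begin{maintheorem}\label{mainB}
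In the ring $\KSt/\gas$ the following statements hold.
\begin{enumerate}
\item We have $\{\BB G\}=\{G\}^{-1}$ for every connected linear algebraic group
$G$, and $\{\BB\Gamma\}=1$ for every finite group $\Gamma$.
\item Symmetric powers define the structure of a special $\lambda$-ring.
\item Kapranov's zeta function is rational for every product of smooth connected
projective curves with rational points.
\end{enumerate}
\end{maintheorem}

Finally, we describe how the ideal sits in $\KSt$ itself. For a prime $p$, let
$\gas_p$ be the ideal generated by those Gassmann relations for which the
$r$-adic permutation modules $\ZZ_r[E]$ and $\ZZ_r[E']$ are isomorphic for all
primes $r\ne p$.

\begin{maintheorem}\label{mainC}
We have $\gas=\sum_p\gas_p$, and $\gas_p\gas_q=0$ for $p\ne q$. For every
$\PGL_n$-torsor of stacks $\mathcal{P}\to\cS$, the element
$\{\mathcal{P}\}-\{\PGL_n\}\{\cS\}$ lies in $\sum_{p\mid n}\gas_p$.

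Consequently, for each ring homomorphism $\mu$ from $\KSt$ to an integral domain
there is a prime $p$ such that $\mu$ is multiplicative for all $\PGL_n$-torsors
with $n$ prime to $p$. In particular $\mu\{\BB\PGL_n\}=\mu\{\PGL_n\}^{-1}$ for
all such $n$.
\end{maintheorem}

\noindent
Over $\mathbb{C}$ each $\gas_p$ is non-zero, by Ekedahl's theorem applied to
$\PGL_p$.

The results have two limitations. They do not decide, for any new $n$, whether
$\{\BB\PGL_n\}=\{\PGL_n\}^{-1}$ holds in $\KSt$ itself. Also, the group schemes
in (a)--(c) may vary over the base, whereas those in \cite{BD,Ek1} are constant.
We do not know whether constant groups suffice to generate $\gas$.

The main step is to deduce the Gassmann relations from (b). We start from the
formula of R\"okaeus and Bergh for the class of a quasi-split torus
\cite{Rokaeus,Bergh}. The closest earlier work is that of Ganz, as presented by
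Becerra and Lupercio \cite[Section~2]{BL}. Ganz observed that an isomorphism
$\ZZ[E]\cong\ZZ[E']$ gives an isomorphism of tori, and hence a relation between
covers multiplied by a polynomial in $\LL$. We show that the polynomial can be
removed. To pass from integral to rational isomorphisms, we multiply by a
virtual cover of $\BB\Sigma_n$ which has total class $1$, but whose permutation
module vanishes modulo every prime dividing $n$. The proof that
$\gas_p\gas_q=0$ uses Ganz's construction of isomorphic permutation modules in a
general form.

\subsection*{Outline.}
Section~\ref{prel} fixes notation and collects known facts. In
Section~\ref{sys} we show how relations can be checked on fibres, and over
fields of dimension at most one. Section~\ref{fin} treats quotients by finite
groups. Section~\ref{tori} treats tori and completes the proof of
Theorem~\ref{mainA}. Theorems~\ref{mainB} and~\ref{mainC} are proved in
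Sections~\ref{sym} and~\ref{prim}.

\section{Preliminaries}\label{prel}

All base fields are extensions of $k$. Stacks are algebraic, of finite type over
a field, and have affine stabilisers. For a stack $\cS$ over a field $F$ we write
$\KK(\cS)$ for the Grothendieck ring of stacks over $\cS$, and we put
$\KK(F)=\KK(\Spec F)$. These rings have pull-backs and push-forwards, related by
the projection formula \cite[Section~2]{Bergh}. We denote the push-forward to
$\KK(F)$ by $\int_\cS$. The \emph{fibres} of $x\in\KK(\cS)$ are its pull-backs
along the morphisms $\Spec F'\to\cS$ with $F'$ a field.

Let $R$ be the ring obtained from $\ZZ[\LL]$ by inverting $\LL$ and all
$\LL^n-1$. For a variety $S$, the ring $\KK(S)$ is the Grothendieck ring of
varieties over $S$ tensored with $R$ over $\ZZ[\LL]$
\cite[Theorem~1.2]{Ek1}, \cite[Section~2]{Bergh}. Every irreducible polynomial
over $\FF_p$ divides $\LL$ or some $\LL^n-1$. Hence
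\begin{equation}\label{modp}
R/pR=\FF_p(\LL)\qquad\text{for every prime }p.
\end{equation}

Torsors under a special group are multiplicative, and the class of such a group
is a unit. This applies to the group of units of a finite-dimensional algebra
\cite[Section~1]{Ek1}. For a finite extension $L/F$, it follows that
\begin{equation}\label{pglunit}
\{\Res_{L/F}\PGL_n\}=\{\Res_{L/F}\GL_n\}\,\{\Res_{L/F}\Gm\}^{-1}
\end{equation}
is a unit in $\KK(F)$. Here $\Res_{L/F}$ denotes Weil restriction. Torsors under
$\Res_{L/F}\PGL_n$ correspond to central simple $L$-algebras $A$ of degree $n$.
We say that an extension $F'/F$ \emph{splits} $A$ if $A\otimes_FF'$ is a matrix
algebra over $L\otimes_FF'$. This holds if and only if the torsor has an
$F'$-point, and if and only if the class of $A$ in
$H^2(F,\Res_{L/F}\mu_n)=H^2(L,\mu_n)$ vanishes over $F'$.

\subsection{Symmetric and cyclic groups}
Ekedahl proved that $\{\BB\Sigma_n\}=1$ over every field
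\cite[Theorem~4.3]{Ek2}. Hence $\{\BB\Sigma_\nu\}=1$ for each Young subgroup
$\Sigma_\nu\subset\Sigma_n$. The permutation characters $m_\nu$ of the sets
$\Sigma_n/\Sigma_\nu$, where $\nu$ runs over the partitions of $n$, form a
$\ZZ$-basis of the character ring of $\Sigma_n$.

\begin{lemma}\label{cyclic}
Let $C_r$ be the cyclic group of prime order $r$. Then $\{\BB C_r\}^h=1$ in
$\KK(k)$ for some $h\ge1$.
\end{lemma}
\begin{proof}
Put $\Delta=(\ZZ/r)^\times$ and let $\Lambda$ be the kernel of the natural
surjection $\ZZ[\Delta]\to\ZZ/r$. Let the Galois group of $k$ act through the
cyclotomic character. Cartier duality gives an exact sequence
$1\to C_r\to T\to T'\to1$, where $T$ is quasi-split and $T'$ has character
lattice $\Lambda$. So $\{\BB C_r\}=\{T'\}\{T\}^{-1}$. As $r$ is prime to
$|\Delta|$, the $\ZZ[\Delta]$-module $\Lambda$ is locally free of rank one
(compare \cite[Section~3]{Ek2}). The locally free class group is finite, so
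$\Lambda^{h}\oplus\ZZ[\Delta]^m\cong\ZZ[\Delta]^{h+m}$ for some $h\ge1$ and $m$.
Hence $\{T'\}^h=\{T\}^h$.
\end{proof}

\subsection{Burnside rings and quasi-split tori}
Let $\Bu(\Gamma)$ be the Burnside ring of a finite group $\Gamma$. The
\emph{mark} of a $\Gamma$-set $E$ at a subgroup $H$ is $|E^H|$, and an element
of $\Bu(\Gamma)$ is determined by its marks. Symmetric powers of sets give
operations $\sigma^i$ on $\Bu(\Gamma)$. The operations $\lambda^i$ are defined
by the identity $\lambda_{-t}\sigma_t=1$ of generating series.

There is a ring homomorphism $\rho\colon\Bu(\Gamma)\to\KK(\BB\Gamma)$ which
sends $E$ to $[E/\Gamma]$. For a morphism of stacks $\cS\to\BB\Gamma$ we denote
the pull-back of $[E/\Gamma]$ by $\cS_E$. We extend the notation $\{\cS_E\}$
linearly to all $E\in\Bu(\Gamma)$.

A $\Gamma$-lattice $\Lambda$ is the character lattice of a torus $T_\Lambda$
over $\BB\Gamma$. We put $T_E=T_{\ZZ[E]}$. If $|E|=n$, let
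\[
Q_E(t)=\sum_{i=0}^n(-1)^i\lambda^i(E)\,t^{n-i}\in\Bu(\Gamma)[t].
\]
We use three facts from \cite[Section~3]{Bergh}. First,
$\{T_E\}=\rho(Q_E)(\LL)$ in $\KK(\BB\Gamma)$. Second, this class is a unit.
Third, the mark of $Q_E(t)$ at $H$ is
\begin{equation}\label{marks}
\prod_{O\in H\backslash E}\bigl(t^{|O|}-1\bigr).
\end{equation}

\section{Systems of relations}\label{sys}

We consider each family of relations over all fields at once.

\begin{definition}
A \emph{system of relations} $I$ consists of an ideal $I(F)\subset\KK(F)$ for
each field $F$, subject to the following conditions.
\begin{enumerate}
\item[(S1)] Base change along $F\subset F'$ maps $I(F)$ into $I(F')$.
\item[(S2)] Let $F'$ be a directed union of extensions $F_i$ of $F$, and let
$y\in\KK(F)$. If $y_{F'}\in I(F')$, then $y_{F_i}\in I(F_i)$ for some $i$.
\item[(S3)] Let $S$ be an integral variety over $F$, and let $x\in\KK(S)$. If
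the generic fibre of $x$ lies in $I(F(S))$, then $\int_Ux\in I(F)$ for some
dense open $U\subset S$.
\end{enumerate}
\end{definition}

Write $I_a,\dots,I_e$ for the ideals generated by the families in
Theorem~\ref{mainA}. These are systems of relations, and so are $0$, $\gas$ and
any sum of ideals $\gas_p$. Indeed, the product of a generator with the class of
a quasi-projective variety is a generator of the same kind. So each ideal is the
$R$-linear span of its generators. A generator is given by finitely presented
data, and its formation commutes with extension of the base field. A generator
over $F(S)$ spreads out over a dense open subset of $S$, and the total spaces
then form a generator of the same kind over $F$. Finally, an identity in a
Grothendieck ring involves only finitely many defining relations. It therefore
descends to some $F_i$ in (S2) and spreads out in (S3).

\begin{lemma}\label{fibre}
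Let $I$ be a system of relations and $\cS$ a stack over $F$. If all fibres of
$x\in\KK(\cS)$ lie in $I$, then $\int_\cS x\in I(F)$.
\end{lemma}
\begin{proof}
The stack $\cS$ has a finite stratification by quotients $[S/\GL_n]$ with $S$ a
variety \cite[Proposition~3.5.9]{Kresch}. The integral over such a stratum is
$\{\GL_n\}^{-1}\int_Sx$. So we may assume that $\cS$ is a variety. Then the
result follows from (S3) by noetherian induction.
\end{proof}

In particular, for any morphism of stacks $\cS\to\BB\Gamma$, the class
$\{\cS_E\}$ modulo $\gas$ depends only on the character of $E\in\Bu(\Gamma)$.

The next proposition adapts the familiar construction of a field of dimension at
most one as a tower of splitting fields. At each step we choose a point at which
a given class survives, rather than the generic point.

\begin{prop}\label{tower}
Let $I$ be a system of relations with the following property. For every finite
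extension $L/F$ and every central simple $L$-algebra $A$, there is a stack $\cX$
over $F$ such that $\{\cX\}$ is a unit modulo $I(F)$, and such that every field
$F'$ with $\cX(F')\neq\emptyset$ splits $A$. Then $I_a\subset I$.
\end{prop}
\begin{proof}
By Lemma~\ref{fibre}, it is enough to treat $y=\{P\}-\{G\}$, where $P$ is a
torsor under a connected linear group $G$ over a field $F$. Assume that
$y\notin I(F)$. Call an extension $F'/F$ \emph{good} if $y_{F'}\notin I(F')$. By
(S2), the union of a chain of good extensions is good.

Let $L$, $A$ and $\cX$ be as in the statement, and let $F'$ be good. The class
$\{\cX_{F'}\}$ is a unit modulo $I(F')$ by (S1), so
$y_{F'}\{\cX_{F'}\}\notin I(F')$. Apply Lemma~\ref{fibre} to the pull-back of
$y$ to $\cX_{F'}$. We find a good field containing $F'$ over which $\cX$ has a
point. This field splits $A$.

Transfinite induction over the isomorphism classes of pairs $(L,A)$ gives a good
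extension $F_1/F$ which splits all of them. Repeat the construction with $F_1$
in place of $F$, and so on. The union $\Omega$ of the resulting fields
$F_1\subset F_2\subset\cdots$ is good. A central simple algebra over a finite
extension of $\Omega$ descends, together with that extension, to some $F_m$, and
it is split by $F_{m+1}$. So all finite extensions of $\Omega$ have trivial
Brauer group, that is, $\Omega$ has dimension at most one.

Over a perfect field of dimension at most one, every torsor under a connected
linear group is trivial, by Steinberg's theorem \cite[III.2.3]{Serre}. Hence
$y_\Omega=0$, which is a contradiction.
\end{proof}

\begin{corollary}\label{ac}
We have $I_a=I_c$.
\end{corollary}
\begin{proof}
Clearly $I_c\subset I_a$. For the converse, let $\cX$ be the
$\Res_{L/F}\PGL_n$-torsor corresponding to $A$. Its class is congruent modulo
$I_c$ to the unit \eqref{pglunit}.
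\end{proof}

\section{Quotients by finite groups}\label{fin}

By a \emph{finite gerbe} over $F$ we mean a stack $[Y/\Gamma]$, where $Y$ is a
non-empty finite \'etale $F$-scheme and the finite group $\Gamma$ acts
transitively on its geometric points. The \emph{order} of the gerbe is the order
of the stabiliser of a geometric point. As $Y/\Gamma=\Spec F$, the class of a
finite gerbe is congruent to $1$ modulo $I_d$.

The reduced fibres of $[X/\Gamma]\to X/\Gamma$ are finite gerbes. By
Lemma~\ref{fibre}, a system $I$ therefore contains $I_d$ as soon as all finite
gerbes have class $1$ modulo $I$.

\begin{prop}\label{dg}
We have $I_d\subset\gas$.
\end{prop}
\begin{proof}
Let $[Y/\Gamma]$ be a finite gerbe over $F$. Choose a finite Galois extension
$\tilde F/F$ which splits $Y$, with group $\Delta$, and choose an embedding
$\Gamma\subset\Sigma_n$. Put $E=\Sigma_n\times^\Gamma Y(\tilde F)$. This is a
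$(\Sigma_n\times\Delta)$-set on which $\Sigma_n$ acts transitively. The
extension $\tilde F$ defines a morphism from $\cS=\BB_F\Sigma_n$ to
$\BB(\Sigma_n\times\Delta)$, and $\cS_E\simeq[Y/\Gamma]$.

Write the character of $E$ as $\chi=\sum_\nu m_\nu\otimes w_\nu$, where the
$w_\nu$ are virtual characters of $\Delta$. The Gram matrix of the basis
$(m_\nu)$ is unimodular. So each $w_\nu$ is an integral combination of the
partial inner products $\langle\chi,m_\kappa\rangle_{\Sigma_n}$. Such an inner
product is the character of the $\Delta$-set $\Sigma_\kappa\backslash E$. Hence
$w_\nu$ is the character of some $W_\nu\in\Bu(\Delta)$. Modulo $\gas$ we get
\[
\{\cS_E\}\equiv\sum_\nu\{\BB\Sigma_\nu\}\{(\Spec F)_{W_\nu}\}
=\{(\Spec F)_W\},\qquad W=\sum_\nu W_\nu.
\]
The character of $W$ is $\langle\chi,1\rangle_{\Sigma_n}$. This is the character
of the one-point set $\Sigma_n\backslash E$. So $\{\cS_E\}\equiv1$.
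\end{proof}

\begin{prop}\label{ad}
We have $I_a\subset I_d$.
\end{prop}
\begin{proof}
We verify the hypothesis of Proposition~\ref{tower}. The class of $A$ in
$H^2(F,\Res_{L/F}\mu_n)$ defines an extension of profinite groups
\[
1\to M\to\Pi\to\Gal(\bar F/F)\to1,\qquad M=(\Res_{L/F}\mu_n)(\bar F).
\]
Choose an open normal subgroup $N\subset\Pi$ with $N\cap M=1$. Put
$\Gamma=\Pi/N$, and let $\tilde F$ be the fixed field of the image of $N$. Then
$\cX=[\Spec\tilde F/\Gamma]$ is a finite gerbe, so $\{\cX\}\equiv1$ modulo
$I_d$. The group $\Pi$ is the fibre product of $\Gamma$ and $\Gal(\bar F/F)$
over $\Gal(\tilde F/F)$. An $F'$-point of $\cX$ lifts the homomorphism
$\Gal(\bar F'/F')\to\Gal(\tilde F/F)$ to $\Gamma$. So the extension splits over
$F'$, and $F'$ splits $A$.
\end{proof}

\begin{prop}\label{de}
We have $I_d=I_e$.
\end{prop}
\begin{proof}
The identity $\{[V/\Gamma]\}=\LL^n\{[X/\Gamma]\}$ shows that $I_e\subset I_d$.

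For the converse, we show that a finite gerbe $[Y/\Gamma]$ over any field has
class $1$ modulo $I_e$. We use induction on its order $m$. The case $m=1$ is
trivial. For $m>1$, let $V\to Y$ be the subbundle of the regular representation
of $\Gamma$ whose fibre at a geometric point $y$ is the kernel of averaging over
the stabiliser $\Gamma_y$. This bundle is equivariant and defined over $F$. It
has rank $n>0$, and $\Gamma_y$ fixes no non-zero vector in $V_y$.

Let $V^\circ$ be the complement of the zero section. All stabilisers on
$V^\circ$ have order less than $m$. By induction and Lemma~\ref{fibre}, we have
\[
(\LL^n-1)\{[Y/\Gamma]\}=\{[V^\circ/\Gamma]\}\equiv\{V^\circ/\Gamma\}
=\{V/\Gamma\}-1\equiv\LL^n-1\pmod{I_e}.
\]
The factor $\LL^n-1$ is a unit and can be cancelled.
\end{proof}

\section{Tori and permutation modules}\label{tori}

Let $I$ be a system of relations. For a finite group $\Gamma$, let
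$\KK_I(\Gamma)$ be the quotient of $\KK(\BB_k\Gamma)$ by the ideal of elements
whose fibres all lie in $I$. We write $\rho$ also for the induced homomorphism
$\Bu(\Gamma)\to\KK_I(\Gamma)$. If $\rho(\beta)=0$ in $\KK_I(\Gamma)$, then
$\{\cS_\beta\}$ lies in $I$ for every $\cS\to\BB\Gamma$, by Lemma~\ref{fibre}.

Pull-backs along group homomorphisms descend to these quotients. By
Lemma~\ref{fibre}, so does the push-forward
\[
\pi_*\colon\KK_I(\Gamma\times\Delta)\to\KK_I(\Gamma)
\]
along a projection. For $x\in\KK_I(\Gamma)$ and a subgroup $H\subset\Delta$, the
projection formula gives
\begin{equation}\label{push}
\pi_*\bigl(x\cdot\rho(\Delta/H)\bigr)=\{\BB H\}\,x.
\end{equation}

We use two Grothendieck rings of lattices. Let $\Pe(\Gamma)$ be the ring of
permutation $\Gamma$-lattices, with relations given by direct sums. Let
$\Sw(\Gamma)$ be Swan's ring of all $\Gamma$-lattices, with relations given by
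exact sequences. Every finitely generated $\ZZ[\Gamma]$-module has a two-term
resolution by lattices. So $\Sw(\Gamma)$ is also the Grothendieck group of all
such modules.

\subsection{From tori to covers}
The following proposition extracts the linear term from an equality between
classes of quasi-split tori.

\begin{prop}\label{engine}
Let $\mathrm{H}$ be one of the functors $\Pe$ and $\Sw$, and let $J(\Gamma)$ be
the kernel of $\Bu(\Gamma)\to\mathrm{H}(\Gamma)$. Assume, for all finite groups
$\Gamma$ and all $\Gamma$-sets with $E-E'\in J(\Gamma)$, that
$\{T_E\}=\{T_{E'}\}$ in $\KK_I(\Gamma)$. Then $\rho(J(\Gamma))=0$ in
$\KK_I(\Gamma)$ for all $\Gamma$.
\end{prop}
\begin{proof}
Fix $\Gamma$, and let $M\subset\KK_I(\Gamma)$ be the $R$-submodule generated by
$\rho(J(\Gamma))$. Let $\beta=E-E'$ be an element of $J(\Gamma)$. The two sets
have the same cardinality $n$. Symmetric powers of lattices define operations on
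$\mathrm{H}(\Gamma)$, and the $i$-th symmetric power of $\ZZ[E]$ is
$\ZZ[\sigma^iE]$. Hence $\lambda^i(E)-\lambda^i(E')\in J(\Gamma)$ for all $i$.
So the polynomial
\[
q(t)=\rho(Q_E-Q_{E'})(t)=-\rho(\beta)\,t^{n-1}+(\text{terms of lower degree})
\]
has coefficients in $\rho(J(\Gamma))$. By hypothesis $q(\LL)=0$.

\emph{The group $M$ is torsion-free.} Let $\beta_1,\dots,\beta_m$ generate the
abelian group $J(\Gamma)$. The equations $q(\LL)=0$ for these elements give
\[
\rho(\beta_i)=\sum_jf_{ij}\,\rho(\beta_j),\qquad
f_{ij}\in\LL^{-1}\ZZ[\LL^{-1}].
\]
So $M$ is annihilated by $f=\det(\delta_{ij}-f_{ij})$. This is a polynomial in
$\LL^{-1}$ with constant term $1$. By \eqref{modp}, it is invertible in $R/pR$
for every prime $p$. Hence every prime is invertible in $R/fR$, and $M$ is a
vector space over $\QQ$.

\emph{We have $q(\LL^r)=0$ for every prime $r$ not dividing $|\Gamma|$.} The
subgroups of $\Gamma\times C_r$ are the groups $H\times1$ and $H\times C_r$ with
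$H\subset\Gamma$. So $\Bu(\Gamma\times C_r)$ is free over $\Bu(\Gamma)$ on the
point and the regular $C_r$-set, which we denote by $C_r$. Comparing marks at
the subgroups $H\times C_r$ by means of \eqref{marks}, we find that
\[
Q_{E\times C_r}(t)=Q_E(t^r)+c_E(t)\cdot C_r
\qquad\text{for some }c_E\in\Bu(\Gamma)[t],
\]
and likewise for $E'$. The element $\beta\times C_r$ lies in
$J(\Gamma\times C_r)$. The hypothesis for this group therefore gives
\[
y+c\cdot\rho(C_r)=0\quad\text{in }\KK_I(\Gamma\times C_r),
\]
where $y=q(\LL^r)\in M$ and $c=\rho(c_E-c_{E'})(\LL)\in\KK_I(\Gamma)$. Pulling
back to $\Gamma$ gives $y+rc=0$. Pushing forward by \eqref{push} gives
$\{\BB C_r\}y+c=0$. Hence $y=r\{\BB C_r\}y$. With $h$ as in Lemma~\ref{cyclic},
it follows that $(r^h-1)y=0$. As $M$ is torsion-free, $y=0$.

Thus $q(t)$ vanishes at infinitely many powers of $\LL$. The differences of
distinct powers of $\LL$ are units, so the corresponding Vandermonde matrices
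are invertible. Hence all coefficients of $q$ vanish. In particular
$\rho(\beta)=0$.
\end{proof}

The case $I=0$ and $\mathrm{H}=\Pe$ gives the following form of Ganz's relation
\cite[Proposition~2.3]{BL}, which we need in Section~\ref{prim}.

\begin{corollary}\label{integral}
If $\ZZ[E]\cong\ZZ[E']$, then $\{\cS_E\}=\{\cS_{E'}\}$ for every morphism
$\cS\to\BB\Gamma$.
\end{corollary}
\begin{proof}
If $E$ and $E'$ have the same image in $\Pe(\Gamma)$, then
$T_E\times T_D\cong T_{E'}\times T_D$ for some $\Gamma$-set $D$. As $\{T_D\}$ is
a unit, the hypothesis of Proposition~\ref{engine} holds.
\end{proof}

\subsection{From torsor relations to Gassmann relations}

\begin{lemma}\label{ncycle}
For every $n\ge1$ there is an element
$U_n=\sum_\nu a_\nu\,\Sigma_n/\Sigma_\nu$ of $\Bu(\Sigma_n)$ with
$\sum_\nu a_\nu=1$, whose class in the Grothendieck group of
$\FF_p[\Sigma_n]$-modules vanishes for every prime $p$ dividing $n$.
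\end{lemma}
\begin{proof}
Let $W$ be the standard representation of dimension $n-1$, and let $u$ be the
character of $\sum_i(-1)^i\bigwedge^iW$. Then $u(g)=\det(1-g\mid W)$. This is
$n$ if $g$ is an $n$-cycle, and $0$ otherwise. Write $u=\sum_\nu a_\nu m_\nu$.
Then $\sum_\nu a_\nu=\langle u,1\rangle=1$, since the $n$-cycles make up a
proportion $1/n$ of $\Sigma_n$. If $p$ divides $n$, then $u$ vanishes on all
elements of order prime to $p$. So the Brauer character of $U_n$ at $p$ is zero.
\end{proof}

\begin{prop}\label{gb}
We have $\gas\subset I_b$.
\end{prop}
\begin{proof}
Put $I=I_b$. Let $0\to\Lambda'\to\Lambda\to\Lambda''\to0$ be an exact sequence
of $\Gamma$-lattices. Over each field-valued point of $\BB\Gamma$, the map
$T_\Lambda\to T_{\Lambda'}$ is a torsor under the torus $T_{\Lambda''}$. Hence
$\{T_\Lambda\}=\{T_{\Lambda'}\}\{T_{\Lambda''}\}$ in $\KK_I(\Gamma)$. Every
lattice is a quotient of a permutation lattice, so all these classes are units.
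Thus $\Lambda\mapsto\{T_\Lambda\}$ defines a homomorphism
$\Sw(\Gamma)\to\KK_I(\Gamma)^\times$. By Proposition~\ref{engine}, the map
$\rho$ vanishes on the kernel of $\Bu(\Gamma)\to\Sw(\Gamma)$ for every $\Gamma$.

Now let $\beta=E-E'$ with $\QQ[E]\cong\QQ[E']$. Choose an equivariant injection
$\ZZ[E']\to\ZZ[E]$. Its cokernel is finite, say of order $n$. In $\Sw(\Gamma)$,
the class of $\beta$ is the sum of the composition factors $M_j$ of the
cokernel. Each $M_j$ is a vector space over $\FF_{p_j}$ for a prime $p_j$
dividing $n$. The class of $\beta\times U_n$ in $\Sw(\Gamma\times\Sigma_n)$ is
therefore
\[
\sum_j\sum_\nu a_\nu
\bigl[M_j\otimes_{\FF_{p_j}}\FF_{p_j}[\Sigma_n/\Sigma_\nu]\bigr].
\]
Tensoring with $M_j$ over $\FF_{p_j}$ is exact, so each inner sum vanishes by
Lemma~\ref{ncycle}. Hence $\rho(\beta\times U_n)=0$ in
$\KK_I(\Gamma\times\Sigma_n)$. Pushing forward by \eqref{push}, we get
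\[
0=\sum_\nu a_\nu\{\BB\Sigma_\nu\}\,\rho(\beta)=\rho(\beta)
\quad\text{in }\KK_I(\Gamma).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainA}]
Propositions~\ref{gb}, \ref{ad} and~\ref{dg} give the inclusions
\[
\gas\subset I_b\subset I_a\subset I_d\subset\gas,
\]
the second of which is trivial. Moreover $I_c=I_a$ by Corollary~\ref{ac}, and
$I_e=I_d$ by Proposition~\ref{de}.
\end{proof}

\section{Symmetric powers}\label{sym}

For a stack $\cX$ over $F$, put $\Symm^n\cX=[\cX^n/\Sigma_n]$. By
\cite[Section~2]{Ek2}, there is a homomorphism
$\sigma_t\colon\KK(F)\to1+t\KK(F)[[t]]$, from the additive to the multiplicative
group, with $\sigma_t\{\cX\}=\sum_n\{\Symm^n\cX\}t^n$. We denote its
coefficients by $\sigma^n$.

\begin{lemma}\label{stable}
The map $\sigma_t$ descends to $\KK(F)/\gas$, and to $\KK(F)/\gas_p$ for every
prime $p$.
\end{lemma}
\begin{proof}
By Lemma~\ref{fibre}, each of these ideals is generated as a group by the
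elements $\{\cS_E\}-\{\cS_{E'}\}$, where $\cS\to\BB\Gamma$ is a morphism of
stacks and $(E,E')$ satisfies the relevant condition. The stack
$\Symm^n(\cS_E)$ is the cover of $\Symm^n\cS$ attached to the
$(\Gamma\wr\Sigma_n)$-set $E^n$. The permutation module of $E^n$ is the $n$-th
tensor power of that of $E$. So $(E^n,E'^n)$ satisfies the same condition as
$(E,E')$. Hence $\sigma_t\{\cS_E\}$ and $\sigma_t\{\cS_{E'}\}$ are congruent
modulo the ideal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainB}]
(1) The fibres of $\Spec k\to\BB G$ are $G$-torsors. By Theorem~\ref{mainA} and
Lemma~\ref{fibre}, we get $1\equiv\{G\}\{\BB G\}$. The element
$\{\BB\Gamma\}-1$ belongs to the family (d).

(2) We have $\sigma^n(1)=\{\BB\Sigma_n\}=1$. It remains to verify the universal
formulas for $\sigma^n(xy)$ and $\sigma^m(\sigma^nx)$. They say that the
additive map $\sigma_t$ to the big Witt ring respects products and operations
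\cite[Chapter~I]{Knutson}. So it suffices to verify them on additive generators
$x=\{\cX\}$ and $y=\{\cY\}$.

Let $f\mapsto f(x)$ be the homomorphism from the ring of symmetric functions to
$\KK(k)/\gas$ which sends the complete symmetric function $h_n$ to $\sigma^nx$.
For a $\Sigma_n$-set $E$, let $\operatorname{ch}E$ be the Frobenius
characteristic of its permutation character. Then
\[
\{(\Symm^n\cX)_E\}\equiv(\operatorname{ch}E)(x)\pmod{\gas}.
\]
Indeed, for $E=\Sigma_n/\Sigma_\nu$ both sides are $\prod_i\sigma^{\nu_i}x$, and
both sides depend linearly on the character of $E$. The same argument applies to
$(\Sigma_n\times\Sigma_n)$-sets and the stack $\Symm^n\cX\times\Symm^n\cY$.

The stack $\Symm^n(\cX\times\cY)$ is the cover attached to the set of cosets of
the diagonal in $\Sigma_n\times\Sigma_n$. The characteristic of this set is the
sum $\sum_\nu s_\nu\otimes s_\nu$ of products of Schur functions. The stack
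$\Symm^m\Symm^n\cX$ is the cover attached to
$\Sigma_{mn}/(\Sigma_n\wr\Sigma_m)$. The characteristic of this set is the
plethysm $h_m\circ h_n$. These are the required formulas.

(3) Modulo $\gas=I_d$, Kapranov's zeta function $\sum_n\{X^n/\Sigma_n\}t^n$
agrees with $\sigma_t\{X\}$. For a smooth connected projective curve with a
rational point, it is a quotient of polynomials with constant term $1$
\cite{Kapranov}. Such series form a subring of the big Witt ring. So (3) follows
from (2).
\end{proof}

\section{The primary decomposition}\label{prim}

\begin{prop}\label{orth}
For distinct primes $p$ and $q$, we have $\gas_p\gas_q=0$.
\end{prop}
\begin{proof}
Let $E,E'$ be $\Gamma$-sets whose $r$-adic permutation modules are isomorphic
for $r\neq p$. Let $D,D'$ be $\Delta$-sets with the same property for $r\neq q$.
Homomorphisms of lattices commute with completion. So we can approximate a
$q$-adic isomorphism by an equivariant injection $\ZZ[E]\to\ZZ[E']$ whose
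cokernel has finite order $m$ prime to $q$. By the Chinese remainder theorem, we
can likewise choose an equivariant injection $\ZZ[D]\to\ZZ[D']$ whose cokernel
has finite order $m'$ prime to $pm$.

Regard the two maps as complexes. Multiplication by $m$ is null-homotopic on the
first, and multiplication by $m'$ is null-homotopic on the second. So their
tensor product is a contractible complex of $(\Gamma\times\Delta)$-lattices.
This gives an isomorphism
\[
\ZZ[E\times D]\oplus\ZZ[E'\times D']\cong
\ZZ[E\times D']\oplus\ZZ[E'\times D],
\]
as in \cite[Lemma~2.1]{BL}. For morphisms $S\to\BB\Gamma$ and $S'\to\BB\Delta$,
apply Corollary~\ref{integral} over $S\times S'$. We get
$(\{S_E\}-\{S_{E'}\})(\{S'_D\}-\{S'_{D'}\})=0$.
\end{proof}

The next lemma uses Segal's well-known argument that torsion elements of a
$\lambda$-ring are nilpotent.

\begin{lemma}\label{segal}
An idempotent of finite additive order in $\KK(F)/\gas_p$ is zero.
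\end{lemma}
\begin{proof}
It suffices to show that $x$ is nilpotent if $r^ax=0$ for a prime $r$ and some
$a\ge1$. By Lemma~\ref{stable}, we have $\sigma_t(x)^{r^a}=1$. The coefficient
of $t^{r^a}$ in this series is congruent to $x^{r^a}$ modulo $r$. So $x^{r^a}$
is divisible by $r$, and $x^{ar^a+1}=0$.
\end{proof}

\begin{lemma}\label{conic}
The conic $C\colon x^2+y^2+z^2=0$ satisfies $\{C\}\equiv\LL+1$ modulo $\gas_2$.
\end{lemma}
\begin{proof}
The Klein four group $\Gamma$ acts on $C$ by changing signs. It acts freely on
the locus $C^\circ$ where $xyz\neq0$. Put $\iota=\{\Spec F[t]/(t^2+1)\}$. Then
\[
\{C^\circ\}=\{C\}-3\iota,\qquad
\{C^\circ/H\}=\LL-1-\iota,\qquad
\{C^\circ/\Gamma\}=\LL-2,
\]
where $H$ is any of the three subgroups of order two. The union of $\Gamma$ with
two fixed points has the same character as $\coprod_H\Gamma/H$. The two
permutation modules are therefore isomorphic over $\ZZ_r$ for odd $r$. Hence
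$\{C\}-3\iota+2(\LL-2)\equiv3(\LL-1-\iota)$, which is the claim.
\end{proof}

\begin{prop}\label{primary}
Let $L/F$ be a finite extension and $P$ a torsor under $G=\Res_{L/F}\PGL_n$.
Then $\{P\}-\{G\}\in\sum_{p\mid n}\gas_p$.
\end{prop}
\begin{proof}
Let $A$ be the corresponding algebra, and put $e=1-\{P\}\{G\}^{-1}$. Since
$P\times P\cong P\times G$, the element $e$ is idempotent. It vanishes over
every field which splits $A$.

Assume first that $n$ is a power of a prime $p$. If $p=2$, assume also that $F$
is not formally real. Then $\Pi=\Gal(\bar F/F)$ has no element of order $p$, by
the Artin--Schreier theorem. So the closed subgroup generated by any
$\gamma\in\Pi$ has cohomological $p$-dimension at most one. Hence the class
$\alpha\in H^2(\Pi,\Res_{L/F}\mu_n)$ of $A$ vanishes on an open subgroup
containing $\gamma$. Finitely many of these open subgroups cover $\Pi$. Let
$\Gamma$ be the quotient of $\Pi$ by an open normal subgroup contained in all of
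them. Then $\alpha$ vanishes on the preimage of each cyclic subgroup of
$\Gamma$.

Let $\mathcal{F}$ be the family of subgroups of $\Gamma$ whose Sylow
$p$-subgroups are cyclic. By restriction and corestriction, $\alpha$ vanishes on
the preimage of each $H\in\mathcal{F}$. So the corresponding finite extension
$F_H/F$ splits $A$, and $e\,\{\Spec F_H\}=0$ by the projection formula.

The table of marks is triangular with non-zero diagonal. So there are integers
$N>0$ and $a_H$ such that
\[
\beta=N-\sum_{H\in\mathcal{F}}a_H\,\Gamma/H
\]
has mark zero at each member of $\mathcal{F}$. Conlon's theorem says that two
$\Gamma$-sets have isomorphic permutation modules over $\ZZ_r$ if their marks
agree at all subgroups which have a normal $r$-subgroup with cyclic quotient
\cite[Section~5.5]{Benson}. For $r\ne p$, these subgroups belong to
$\mathcal{F}$. Hence $\{(\Spec F)_\beta\}\in\gas_p$. Multiplying by $e$ gives
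$Ne\in\gas_p$, and so $e\in\gas_p$ by Lemma~\ref{segal}.

Next, let $n$ be a power of $2$ and let $F$ be arbitrary. A field over which the
conic $C$ has a point is not formally real. So $e\{C\}\in\gas_2$ by the first
case and Lemma~\ref{fibre}. By Lemma~\ref{conic}, the class $\{C\}$ is a unit
modulo $\gas_2$. Hence $e\in\gas_2$.

Finally, let $n$ be arbitrary. Write $A$ as a tensor product of algebras of
$p$-power degree, one for each prime $p$ dividing $n$. Let $X$ be the product of
the corresponding torsors. By the cases already treated and \eqref{pglunit}, the
class $\{X\}$ is a unit modulo $\sum_{p\mid n}\gas_p$. Every field over which
$X$ has a point splits $A$. So $e\{X\}=0$ by Lemma~\ref{fibre}, and the result
follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainC}]
By Proposition~\ref{primary} and Lemma~\ref{fibre}, we have
$I_c\subset\sum_p\gas_p$. Since $I_c=\gas$ by Theorem~\ref{mainA}, we get
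$\gas=\sum_p\gas_p$. The same two results, with $L=F$, give the statement about
$\PGL_n$-torsors of stacks. The identity $\gas_p\gas_q=0$ is
Proposition~\ref{orth}. It implies that a homomorphism $\mu$ to an integral
domain is non-zero on $\gas_p$ for at most one prime $p$. So $\mu$ is
multiplicative for every $\PGL_n$-torsor with $n$ prime to $p$, and in
particular for $\Spec k\to\BB\PGL_n$.
\end{proof}

\end{document}
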